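\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gp}[1]{\langle #1 \rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ch}{\mathrm{char}\,}

\begin{document}

\title{A short proof of the effective Tits alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that one can decide whether a
finitely generated linear group is solvable-by-finite. The algorithm
needs one congruence image and some linear algebra, and it is valid in
every characteristic. The main tool is Nakayama's lemma. The same method
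recognizes nilpotent-by-finite, abelian-by-finite, and central-by-finite
groups.
\end{abstract}

\maketitle

\section{Introduction}

By the {\em Tits alternative} \cite{Tits}, a finitely generated linear
group with no non-abelian free subgroup is solvable-by-finite. The two
cases call for different computational methods, so one wants to tell
them apart from a list of generating matrices; see \cite{survey}.

Beals \cite{Beals} gave a polynomial-time test over number fields. Over
$\Q$, tests based on work of Dixon \cite{Dixon} are due to Ostheimer
\cite{Ostheimer} and to Assmann and Eick \cite{AE}. The closest work to
ours is that of Detinko, Flannery, and O'Brien \cite{DFO}. Their
algorithm accepts any finitely generated $G\leq\GL(n,\F)$ when $\ch\F$
is zero or exceeds $n$, and certain groups in the other characteristics.
It maps $G$ to a matrix group over a finite field, and examines the
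kernel by a recursion through block triangular forms. Its correctness
rests on theorems of Wehrfritz \cite{Wehrf} that say when such a kernel
is unipotent-by-abelian. The problem can also be approached by computing
the Zariski closure of $G$ \cite{DJK}, which takes far more machinery.

This paper proves that virtual solvability is decidable over every
finitely generated field, with no exceptional characteristics
(Theorem~\ref{main}). We keep the outline of \cite{DFO}, but require the
reduction modulo a maximal ideal $\rho$ to preserve the dimension of the
enveloping algebra of $G$. This costs one more denominator. In return,
the kernel $H$ lies in $1+\rho\Lambda$, where $\Lambda$ is the ring
spanned by $G$ itself. So $H$ acts trivially modulo $\rho$ on
{\em every} $G$-invariant lattice, not just the standard one, and the
required structure of $H$ follows from Nakayama's lemma. We do not use
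Wehrfritz's theorems, the Lie--Kolchin--Mal'cev theorem, the Zariski
topology, or ramification of primes. The recursion is replaced by one
test: $G$ is solvable-by-finite exactly when all products of $n$ matrices
$xy-yx$, with $x,y\in H$, vanish.

Several ingredients are borrowed. Handling the kernel through normal
generators and its enveloping algebra comes from \cite{AE,DFO}, and the
use of the matrices $xy-yx$ goes back to \cite{Dixon}. Dimensions of
enveloping algebras before and after specialization are compared in
\cite{DFOfinite}, over the field of constants, to decide finiteness. In
the proof of Theorem~\ref{kernel}, step (1) is a familiar fact about
congruence subgroups (cf.\ \cite[Proposition 2.1]{DFOrecog}), and the
determinant argument in step (3) is the one from the usual proof of the
Lie--Kolchin theorem. Our contribution is the choice of reduction and
its use in step (2).

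Section~\ref{Congruence} describes the kernel and constructs the
reduction. Section~\ref{SF} gives the algorithm and completes the proof
of the main theorem. In Section~\ref{Related} we treat the related
problems of \cite{DFO}, again over all finitely generated fields. We end
with a comment on cost.

\section{Congruence homomorphisms and solvable-by-finite groups}
\label{Congruence}

Throughout, $G=\gp{S}\leq\GL(n,\F)$, where $S=S^{-1}$ is finite, and
$\Fbar$ is an algebraic closure of $\F$. We write $x^g=g^{-1}xg$ and
$[g,x]=g^{-1}g^x$. The enveloping algebra of a matrix group $X$, i.e.,
its $\F$-linear span, is denoted $\gp{X}_\F$.

Let $R$ be a local subring of $\F$ containing the entries of the
elements of $S$. Suppose that its maximal ideal $\rho$ has finite
residue field, of characteristic $p$. Entrywise reduction modulo $\rho$
is denoted $\psi$, and $H$ is the kernel of $\psi$ on $G$. Thus
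$H\unlhd G$ has finite index. We call $\psi$ {\em good} if
\begin{itemize}
\item[(a)] $\gp{G}_\F$ has a basis $b_1,\ldots,b_d\in G$ such that
$\psi(b_1),\ldots,\psi(b_d)$ are linearly independent over $R/\rho$, and
\item[(b)] either $\ch\F=p$, or $\ch\F=0$ and $p>n$.
\end{itemize}

\subsection{The kernel of a good homomorphism}

Let $\Lambda$ be the $R$-linear span of $G$. It is a ring.

\begin{lemma}\label{order}
If $\psi$ is good, then $\Lambda$ is a finitely generated $R$-module and
$H\subseteq 1+\rho\Lambda$.
\end{lemma}
\begin{proof}
By (a), the $d\times n^2$ matrix with rows $b_1,\ldots,b_d$ has a
$d\times d$ minor that is a unit of $R$. By Cramer's rule, the
coordinates of any $a\in\gp{G}_\F$ with respect to the $b_i$ are
$R$-linear combinations of the entries of $a$. Taking $a\in G$ gives
$\Lambda=\sum_i Rb_i$. Taking $a=h-1$, $h\in H$, gives
$h-1\in\sum_i\rho b_i$.
\end{proof}

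Recall Nakayama's lemma: if $M$ is a submodule of a finitely generated
$R$-module $L$, and $L=M+\rho L$, then $M=L$. A {\em weight space} of a
linear group $D$ is a maximal non-zero subspace on which $D$ acts by
scalars.

\begin{theorem}\label{kernel}
Suppose that $\psi$ is good and $G$ is solvable-by-finite. Then $H$
induces an abelian group on each composition factor of the
$\Fbar G$-module $\Fbar^{\,n}$.
\end{theorem}
\begin{proof}
Let $W$ be a composition factor. Replace $G$, $H$, and $\Lambda$ by
their images in $\End(W)$. The conclusions of Lemma~\ref{order} still
hold, and we must show that $H'=1$.

\smallskip

(1) {\em Each element of finite order in $H$ is a $p$-element.}

Let $h\in H$ satisfy $h^\ell=1$, where $p\nmid\ell$. Then
$u=1+h+\cdots+h^{\ell-1}$ is congruent modulo $\rho\Lambda$ to the unit
$\ell$ of $R$. So $u\Lambda=\Lambda$ by Nakayama's lemma. As $(h-1)u=0$,
we get $h=1$.

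\smallskip

(2) {\em If $D\unlhd G$ is abelian, then $W$ is the direct sum of the
weight spaces of $D$, and $H$ stabilizes each of them.}

The sum of the weight spaces is direct and non-zero, and $G$ permutes
the summands. So this sum is $W$. Let $\pi$ be the projection onto one
summand $U$. Choose $0\neq v\in U$, and put $L=\Lambda v$. For $g\in G$
the vector $gv$ lies in a single weight space, so $\pi(gv)$ is $gv$ or
$0$. Hence $\pi L\subseteq L$. If $h\in H$ and $hU\neq U$, then
$\pi(hU)=0$, so every $w\in\pi L$ satisfies
\[
w=\pi\big((1-h)w\big)\in\pi(\rho L)=\rho\,\pi L.
\]
Since $\pi L$ is finitely generated, Nakayama's lemma gives $\pi L=0$.
But $v\in\pi L$.

\smallskip

(3) {\em $H'=1$.}

Suppose not, and let $N\unlhd G$ be solvable of finite index. Either
$N\cap H'\neq 1$, or $H'$ is finite and so a $p$-group by (1). In both
cases $H'$ contains a non-trivial solvable normal subgroup of $G$. Let
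$D$ be the last non-trivial term of the derived series of that subgroup,
and let $1\neq z\in D$. On each weight space of $D$, the element $z$ is
a scalar. It has determinant $1$ there, because $z\in H'$ and $H$ acts
on that space by (2). Thus $z$ is diagonalizable and $z^{n!}=1$. By (1),
$z$ is a $p$-element. If $\ch\F=p$, then a diagonalizable $p$-element is
trivial; otherwise $p\nmid n!$. So $z=1$, a contradiction.
\end{proof}

\subsection{Construction of good homomorphisms}\label{Construction}

We may assume that $\F$ is generated by the entries of the elements of
$S$, or is any larger finitely generated field. We take it to be given
as a finite extension of $\mathbb{L}=\mathbb{P}(x_1,\ldots,x_m)$, where
$\mathbb{P}$ is the prime field and $m\geq 0$, by a basis
$1=\omega_1,\ldots,\omega_e$ and its multiplication table. This covers
all four types of field in \cite[Section 2.2]{DFO}.

We need the standard procedure ${\tt Spin}(X,T)$. Its input is a finite
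subset $X$ of $\Mat(n,\F)$ and a finite set $T$ of linear maps on
$\Mat(n,\F)$. Starting from a maximal independent subset of $X$, it
appends the image of a current element under a map in $T$ whenever that
image is outside the current span. After at most $n^2$ additions, it
returns a basis of the least $T$-invariant subspace containing $X$.

Spinning $\{1\}$ under left multiplication by $S$ yields a basis
$b_1,\ldots,b_d\in G$ of $\gp{G}_\F$. Choose a non-zero $d\times d$
minor $\delta$ of the matrix with rows $b_i$. Let $Z$ be the image of
$\Z$ in $\F$. Let $0\neq\mu\in Z[x_1,\ldots,x_m]$ be a common
denominator for the multiplication table, the coordinates of $1/\delta$,
and the coordinates of the entries of the elements of $S$. Then
\[
R_0=\textstyle\bigoplus_{i=1}^e Z[x_1,\ldots,x_m,1/\mu]\,\omega_i
\]
is a subring of $\F$ in which $\delta$ is a unit, and
$G\leq\GL(n,R_0)$.

If $\ch\F>0$, put $p=\ch\F$; otherwise choose any prime $p>n$ not
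dividing $\mu$. Find a power $q$ of $p$ and $\alpha\in\F_q^{\,m}$ with
$\mu(\alpha)\neq 0$; such $\alpha$ exists once $q>\deg\mu$. Evaluating
the multiplication table at $\alpha$ gives a commutative $\F_q$-algebra
of dimension $e$, and a homomorphism of $R_0$ into it. Factoring out a
maximal ideal of this finite algebra, we obtain a homomorphism $\psi$ of
$R_0$ into a finite field. (If $\omega_i=\beta^{i-1}$, the last step
just picks a root of the specialized minimal polynomial of $\beta$, as
in \cite{DFO}.)

Let $R$ be the localization of $R_0$ at $\ker\psi$; it is needed only in
the proofs. Since $\psi(\delta)\neq 0$, the homomorphism $\psi$ is good.

\section{Testing virtual solvability}\label{SF}

\subsection{Preliminaries}

Let $C$ be the $\F$-linear span of $\{xy-yx\mid x,y\in H\}$. Put
$V_0=\F^n$, and let $V_{i+1}$ be the span of
$\{cv\mid c\in C,\ v\in V_i\}$.

\begin{lemma}\label{criterion}
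If $\psi$ is good, then $G$ is solvable-by-finite if and only if
$V_n=0$.
\end{lemma}
\begin{proof}
If $G$ is solvable-by-finite, then by Theorem~\ref{kernel}, $C$
annihilates each factor of a composition series of $\Fbar^{\,n}$. There
are at most $n$ factors, so $V_n=0$.

Conversely, $C$ is invariant under conjugation by $G$, so the $V_i$ form
a descending chain of $G$-modules. The group $H$ induces an abelian
group on each $V_i/V_{i+1}$. If $V_n=0$, then $H'$ is unitriangular in a
suitable basis, and $H$ is solvable.
\end{proof}

The procedure ${\tt NormalGenerators}(S,\psi)$ of \cite{DFO} finds a
presentation of the finite group $\psi(G)$ on the generators $\psi(s)$,
$s\in S$, and evaluates the relators on $S$. The result is a finite set
$K$ whose normal closure in $G$ is $H$. A presentation can always be
read from the Cayley graph of $\psi(G)$; for practical methods see
\cite{CT}.

\subsection{The algorithm}

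We now put these pieces together.

\bigskip

${\tt IsSolvableByFinite}(S)$

\medskip

Input: a finite subset $S=S^{-1}$ of $\GL(n,\F)$.

Output: ${\tt true}$ if $\gp{S}$ is solvable-by-finite, else
${\tt false}$.

\medskip

\begin{enumerate}
\item Construct a good homomorphism $\psi$ as in
Section~\ref{Construction}.
\item $K:={\tt NormalGenerators}(S,\psi)$.
\item $\mathcal{B}:={\tt Spin}\big(\{1\},\
\{x\mapsto kx\mid k\in K\}\cup\{x\mapsto x^s\mid s\in S\}\big)$.
\item $V:=\F^n$. Repeat $n$ times:
$V:=\sum_{a,b\in\mathcal{B}}(ab-ba)V$.
\item Return ${\tt true}$ if $V=0$, else ${\tt false}$.
\end{enumerate}

\medskip

\begin{theorem}\label{main}
Over any finitely generated field $\F$, and for any $n$, the algorithm
${\tt IsSolvableByFinite}$ decides whether $G$ is solvable-by-finite.
Solvability of $G$ is also decidable.
\end{theorem}
\begin{proof}
Every step terminates. The maps in step (3) preserve $\gp{H}_\F$, so
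$\mathcal{B}\subseteq\gp{H}_\F$. They are invertible, so the span of
$\mathcal{B}$ is invariant under the group that they generate. This
group contains left multiplication by each $k^g$ ($k\in K$, $g\in G$),
and hence by each element of $H$. Thus $\mathcal{B}$ is a basis of
$\gp{H}_\F$, and the matrices $ab-ba$ span $C$. So step (4) computes
$V_n$, and Lemma~\ref{criterion} applies.

When $V_n=0$ we saw that $H$ is solvable. Therefore $G$ is solvable
exactly when $V_n=0$ and the finite group $\psi(G)$ is solvable.
\end{proof}

\begin{remark}
Condition (a) cannot be dropped. Over $\F_2(x)$, the involutions
$a=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and
$b=\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$ generate a
dihedral group $G$. The commutator $[a,b]$ has trace $x^4$, so it is not
unipotent. Thus Theorem~\ref{kernel} fails for $x\mapsto 0$, where
$H=G$. The substitution $x\mapsto 1$ is good.
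\end{remark}

\begin{remark}\label{largep}
If $p>n$ then (a) can be dropped, and $\delta$ need not be computed.
This is the case of Wehrfritz's results quoted in
\cite[Theorem 2.1(i)]{DFO}, and the proof of Theorem~\ref{kernel} adapts
to it. Let $\mathfrak{p}$ be a maximal ideal over $\rho$ of the integral
closure of $R$ in $\Fbar$. All eigenvalues of $h\in H$ lie in
$1+\mathfrak{p}$. So in step (1) of that proof, the eigenvalues of $u$
lie in $\ell+\mathfrak{p}$, and $u$ is invertible. In step (2), if
$hU\neq U$ then $h$ has trace $0$ on $Y=\sum_i h^iU$. But this trace is
congruent to $\dim Y$ modulo $\mathfrak{p}$, and $0<\dim Y<p$. Step (3)
is unchanged.
\end{remark}

\section{Testing virtual nilpotency and related properties}
\label{Related}

In \cite[Section 5]{DFO}, virtually nilpotent and virtually abelian
groups are recognized over Dedekind domains of characteristic zero.
Central-by-finite groups are recognized in characteristic zero, and
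under an extra hypothesis in positive characteristic. Here we remove
these restrictions.

Let $\psi$ be good. If $\ch\F=0$, we also choose $p>en^2+1$, where
$e=|\F:\mathbb{L}|$.

\subsection{Preliminaries}

Let $c_g$ be the linear map $x\mapsto x^g$ on $\Mat(n,\F)$. The first
part of the next lemma is a form of Borel's `neatness'
\cite[Section 17]{Borel}.

\begin{lemma}\label{neat}
Let $h\in H$.
\begin{itemize}
\item[{\rm (i)}] No root of unity other than $1$ is an eigenvalue of
$c_h$.
\item[{\rm (ii)}] If $\ch\F=0$ and $k\geq 1$, then each matrix that
commutes with $h^k$ commutes with $h$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Otherwise, after replacing $h$ by a power, $c_h$ has an eigenvalue
$\zeta$ of prime order $\ell$. Then
$\det(1+c_h+\cdots+c_h^{\ell-1})=0$. The matrix of $c_h$ is congruent to
$1$ modulo $\rho$, so $\ell^{n^2}\in\rho$ and $\ell=p$. No such $\zeta$
exists in characteristic $p$. In characteristic zero we get
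$p-1=|\mathbb{L}(\zeta):\mathbb{L}|\leq|\F(\zeta):\mathbb{L}|\leq en^2$,
contrary to the choice of $p$.

(ii) We have $c_h^k-1=(1+c_h+\cdots+c_h^{k-1})(c_h-1)$, and the first
factor is invertible by (i).
\end{proof}

We also use Kolchin's theorem: over any field, a group of unipotent
matrices is conjugate to a group of unitriangular matrices
\cite[Chapter 1]{Wbook}.

\subsection{The criteria}

Let $H$ act by conjugation on $A=\gp{G}_\F$ and on $B=\gp{H}_\F$. The
kernels of these actions are $H\cap Z(G)$ and $Z(H)$ respectively.

\begin{theorem}\label{others}
With $\psi$ as above, the following hold.
\begin{itemize}
\item[{\rm (i)}] $G$ is nilpotent-by-finite if and only if $H$ acts
unipotently on $B$.
\item[{\rm (ii)}] If $\ch\F=0$, then $G$ is abelian-by-finite
(resp.\ central-by-finite) if and only if $H$ acts trivially on $B$
(resp.\ $A$).
\item[{\rm (iii)}] If $\ch\F>0$, then $G$ is abelian-by-finite
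(resp.\ central-by-finite) if and only if $H$ acts unipotently on $B$
(resp.\ $A$).
\end{itemize}
\end{theorem}
\begin{proof}
(i) If $H$ acts unipotently on $B$, then $H/Z(H)$ is nilpotent, and so
is $H$.

Conversely, let $N\unlhd G$ be nilpotent of index $k$. By
Theorem~\ref{kernel}, $H$ is triangularizable over $\Fbar$. Fix
$h\in H$, and put $g=h^k\in N$. Let $E_\lambda\subseteq\Fbar^{\,n}$ be
the generalized eigenspaces of $g$, and let $P$ be the subgroup of $H$
stabilizing every $E_\lambda$.

We claim that if $x\in H$ and $[g,x]\in P$, then $x\in P$. Indeed, $P$
is triangularizable on $E_\lambda$ and $[g,x]$ is unipotent, so
$\lambda$ is the only eigenvalue of $g^x=g[g,x]$ on $E_\lambda$. Hence
$E_\lambda$ is contained in, and so equals, the generalized
$\lambda$-eigenspace $x^{-1}E_\lambda$ of $g^x$.

For each $x\in H$, the sequence $x,[g,x],[g,[g,x]],\ldots$ lies in $N$
from its second term on, so it reaches $1$. By the claim, $P=H$. Thus
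$B\subseteq\bigoplus_\lambda\End(E_\lambda)$, on which $c_g=c_h^k$ is
unipotent. By Lemma~\ref{neat}(i), $c_h$ is unipotent on $B$.

(ii) Sufficiency is clear. If $G$ has an abelian normal subgroup of
index $k$, then $x^k$ and $y^k$ commute for all $x,y\in H$. Two
applications of Lemma~\ref{neat}(ii) show that $x$ and $y$ commute. If
$|G:Z(G)|=k$, then for $h\in H$ the power $h^k$ is central in $G$, and
hence so is $h$.

(iii) A finitely generated unitriangular group in positive
characteristic is nilpotent of finite exponent, hence finite. Since $H$
is finitely generated, a unipotent action of $H$ therefore has a kernel
of finite index. This proves sufficiency. If $G$ is abelian-by-finite,
apply (i). If $G$ is central-by-finite, then each $c_h$ has finite order
on $A$, so is unipotent there by Lemma~\ref{neat}(i).
\end{proof}

These criteria are effective. We already have bases of $A$ and $B$. Let
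$X_0$ be either algebra, and let $X_{i+1}$ be the span of
\[
{\tt Spin}\big(\{x^k-x\mid k\in K,\ x\text{ in a basis of }X_i\},\
\{c_s\mid s\in S\}\big).
\]
Then $K$, and so its normal closure $H$, acts trivially on the
$G$-module $X_i/X_{i+1}$. It follows that $X_{i+1}$ is the span of all
$x^h-x$ with $x\in X_i$ and $h\in H$. Thus $H$ acts trivially on $X_0$
if and only if $X_1=0$. By Kolchin's theorem, it acts unipotently if and
only if $X_{n^2}=0$.

\section{Cost}

As in \cite{DFO}, each algorithm computes one presentation of a matrix
group of degree $n$ over a finite field, and evaluates its relators.
Given $\psi$ and $K$, the remaining linear algebra takes a number of
operations in $\F$ polynomial in $n$, $|S|$, and $|K|$. So does the
computation of $\delta$, which by Remark~\ref{largep} is needed only
when $0<\ch\F\leq n$. In characteristic zero, \cite{DFO} permits some
smaller primes than we do; this affects the size of the finite field,
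but not the class of groups that can be tested. We have not implemented
the algorithms, and make no claim about bit complexity.

\begin{thebibliography}{99}

\bibitem{AE}
B. Assmann and B. Eick, \emph{Computing polycyclic presentations for
polycyclic rational matrix groups}, J. Symbolic Comput. \textbf{40}
(2005), 1269--1284.

\bibitem{CT}
H. B\"a\"arnhielm, D. Holt, C. R. Leedham-Green, and E. A. O'Brien,
\emph{A practical model for computation with matrix groups}, J. Symbolic
Comput. \textbf{68} (2015), 27--60.

\bibitem{Beals}
R. Beals, \emph{Algorithms for matrix groups and the Tits alternative},
J. Comput. System Sci. \textbf{58} (1999), 260--279.

\bibitem{Borel}
A. Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann,
Paris, 1969.

\bibitem{DJK}
H. Derksen, E. Jeandel, and P. Koiran, \emph{Quantum automata and
algebraic groups}, J. Symbolic Comput. \textbf{39} (2005), 357--371.

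\bibitem{survey}
A. S. Detinko and D. L. Flannery, \emph{Linear groups and computation},
Expo. Math. \textbf{37} (2019), 454--484.

\bibitem{DFOfinite}
A. S. Detinko, D. L. Flannery, and E. A. O'Brien, \emph{Deciding
finiteness of matrix groups in positive characteristic}, J. Algebra
\textbf{322} (2009), 4151--4160.

\bibitem{DFO}
A. S. Detinko, D. L. Flannery, and E. A. O'Brien, \emph{Algorithms for
the Tits alternative and related problems}, J. Algebra \textbf{344}
(2011), 397--406; arXiv:1905.05234.

\bibitem{DFOrecog}
A. S. Detinko, D. L. Flannery, and E. A. O'Brien, \emph{Recognizing
finite matrix groups over infinite fields}, J. Symbolic Comput.
\textbf{50} (2013), 100--109.

\bibitem{Dixon}
J. D. Dixon, \emph{The orbit-stabilizer problem for linear groups},
Canad. J. Math. \textbf{37} (1985), 238--259.

\bibitem{Ostheimer}
G. Ostheimer, \emph{Practical algorithms for polycyclic matrix groups},
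J. Symbolic Comput. \textbf{28} (1999), 361--379.

\bibitem{Tits}
J. Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20}
(1972), 250--270.

\bibitem{Wbook}
B. A. F. Wehrfritz, \emph{Infinite linear groups}, Springer-Verlag,
1973.

\bibitem{Wehrf}
B. A. F. Wehrfritz, \emph{Conditions for linear groups to have unipotent
derived subgroups}, J. Algebra \textbf{323} (2010), 3147--3154.

\end{thebibliography}

\end{document}
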